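\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\bb}{\mathbf b}
\newcommand{\e}{\varepsilon}
\newcommand{\expec}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Optimal moment bounds on the corrector of non-symmetric elliptic finite difference equations}
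\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
We study the corrector of a uniformly elliptic finite difference operator on $\Z^d$, $d\ge2$, whose stationary, possibly non-symmetric coefficients satisfy a logarithmic Sobolev inequality with oscillations. We show that every linear functional of the gradient and of the flux of the corrector has Gaussian tails on the scale of the $\ell^2$-norm of the test field. From this we obtain the optimal joint dependence of the moments of the modified corrector on their order $p$ and on the cut-off $T$. For $p\le T^{d/2}$ it is $p^{1/d}$ if $d>2$ and $\sqrt{p\log(2+T/p)}$ if $d=2$. For every non-degenerate i.i.d.\ ensemble in $d>2$, the stationary corrector exceeds a large level $t$ with probability between $e^{-Ct^d}$ and $e^{-ct^d}$. The proof combines the holomorphic dependence of the corrector on the coefficients with a Lipschitz estimate between a typical and an arbitrary coefficient field. It also uses a De~Giorgi--Nash estimate for difference equations without maximum principle, which we prove.

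\tableofcontents

\section{Introduction}

Fix $d\ge2$, $\lambda\in(0,1)$ and a unit vector $\xi\in\R^d$. Let $\Omega_0$ be the set of matrices $a_0\in\R^{d\times d}$ with
\begin{equation}\label{ell}
v\cdot a_0v\ge\lambda|v|^2,\qquad |a_0v|\le|v|\qquad\text{for all }v\in\R^d,
\end{equation}
and let $\Omega=\Omega_0^{\Z^d}$. For $a\in\Omega$ and $T\ge1$, the \emph{modified corrector} $\phi_T$ is the bounded solution of
\begin{equation}\label{cor}
\frac1T\phi_T+\nabla^*\big(a(\nabla\phi_T+\xi)\big)=0\qquad\text{in }\Z^d .
\end{equation}
The field $a$ is drawn from a stationary ensemble $\expec{\cdot}$, and we write $\|X\|_p=\expec{|X|^p}^{1/p}$. Under a logarithmic Sobolev inequality (LSI), Ben-Artzi, Marahrens and Neukamm \cite{BMN} proved, for $T\ge2$ and each fixed $p<\infty$, that
\[
\|\nabla\phi_T(0)\|_p\le C(p),\qquad
\|\phi_T(0)\|_p\le C(p)\begin{cases}(\log T)^{1/2}&\text{for }d=2,\\ 1&\text{for }d>2.\end{cases}
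\]
These bounds do not describe the tails. Under the same hypothesis, we determine how the moments of $\phi_T$ depend on $p$ and $T$ together.

\smallskip
{\bf The first result} is a Gaussian bound for all linear functionals. It contains the estimates
\[
\Big\langle e^{\sum g\cdot\nabla\phi_T}\Big\rangle\le e^{C\sum|g|^2},\qquad
\Big\langle e^{\sum f\phi_T}\Big\rangle\le e^{C\sum f(\frac1T+\nabla^*\nabla)^{-1}f}
\]
for arbitrary deterministic $g$ and $f$. The second says that the Laplace transform of $\phi_T$ is dominated by that of a multiple of the massive Gaussian free field.

\smallskip
{\bf The second result} is the pointwise bound
\[
\|\phi_T(0)\|_p\le C\min\{p^{1/d},\sqrt T\}\times
\begin{cases}\log^{1/2}(2+T/p)&\text{for }d=2,\\ 1&\text{for }d>2,\end{cases}
\]
with $C$ independent of $p$ and $T$.

\smallskip
{\bf The third result} is a matching lower bound for all $p\ge2$ and $T\ge1$. In $d>2$ it holds for every i.i.d.\ ensemble whose corrector does not vanish. In $d=2$ it holds for two-valued conductances of small contrast.

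\medskip
{\bf Relation to stochastic homogenization.}
As $T\uparrow\infty$, the mean of the flux $a(\nabla\phi_T+\xi)$ converges to $a_{\hom}\xi$, where $a_{\hom}$ is the homogenized matrix. The size of $\phi_T$ governs the error in the two-scale expansion, and spatial averages of the flux are used to compute $a_{\hom}$. Tail bounds thus give the probability with which these approximations fail.

\medskip
{\bf Previous results and what is new.}
For diagonal coefficients, finite moments of the corrector were bounded in \cite{GO11,GNO15}. Later work, mostly in the continuum, asks for which $\beta$ the average of $\nabla\phi$ on scale $R$, multiplied by the central limit factor $R^{d/2}$, has tails $\exp(-ct^\beta)$. One cannot go beyond $\beta=2$.

Using functional inequalities, Gloria, Neukamm and Otto \cite{GNO21} reach $\beta=1$ for the LSI with functional derivatives and $\beta=2/3$ for the LSI with oscillations, and they point to $\beta=2$ as the expected value. For ensembles of finite range, Armstrong, Kuusi and Mourrat \cite{AKM17,AKM19} and Gloria and Otto \cite{GO15} reach every $\beta<2$. For the corrector itself they obtain Gaussian or slightly better tails in $d>2$, and every exponent below $2$ in $d=2$. Gloria and Otto later reduced the loss for averages to a power of a logarithm; the recent paper \cite{GQ} lists this as the state of the art for finite range. Armstrong and Kuusi \cite{AK} obtain, by renormalization, estimates that are sharp in both scaling and stochastic integrability for a class of local functions of Gaussian fields.

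Theorem~\ref{T1} reaches $\beta=2$ under the LSI with oscillations, which includes all i.i.d.\ ensembles. It does so for every test field, with no smoothness and no restriction to a single scale. To our knowledge this statement and the two-sided bounds of Theorems~\ref{T2} and~\ref{T3} are new, even for i.i.d.\ conductances.

Several ingredients are borrowed. The perturbation of the Helmholtz projection goes back to Meyers and is used in \cite{BMN}. Its version in mixed norms, and the buckling argument for the moments of $\nabla\phi_T$, follow Josien and Otto \cite{JO}; see also \cite{DO}. Analyticity in the coefficients is classical \cite{GP}, as is the use of the distance to a typical set in concentration of measure \cite{Led}. Section~\ref{S:DG} uses the compactness method of Avellaneda and Lin \cite{AL} and the div-curl argument of Murat and Tartar. The two main new steps are Lemmas~\ref{L:lip} and~\ref{L:reg}.

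\medskip
{\bf Outline of the paper.}
Section~\ref{S:main} states the results and explains the method. The three theorems are proved in Section~\ref{S:proofs}, except for a deterministic regularity estimate, which is the subject of Section~\ref{S:DG}. Section~\ref{S:app} contains two applications.

\section{Main results and sketch of proof}\label{S:main}

\subsection{General framework}

{\bf Discrete functions and derivatives.}
We set $\nabla_iu(x)=u(x+e_i)-u(x)$, and $\nabla^*g(x)=\sum_i(g_i(x-e_i)-g_i(x))$ is the adjoint of $\nabla$. For $R\ge1$ let $Q_R=\Z^d\cap[-R,R]^d$. We write $\fint_{Q_R}$ for the average over $Q_R$, and $\eta_R=|Q_R|^{-1}\mathbf 1_{Q_R}$. Sums without a range run over $\Z^d$. We put
\[
\|f\|_{-1,T}^2=\sum f\,\big(\tfrac1T+\nabla^*\nabla\big)^{-1}f .
\]

{\bf Random coefficients.}
The space $\Omega$ carries the product topology. An ensemble is a Borel probability measure on it, and it is stationary if it is invariant under shifts. For a continuous $\zeta:\Omega\to\R$, let $\osc_{a(x)}\zeta(a)$ be the oscillation of $\zeta$ over all fields that agree with $a$ outside $x$. The following definitions are those of \cite{MO,BMN}.

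\begin{definition}
The ensemble satisfies LSI, respectively the spectral gap inequality (SG), with constant $\rho>0$ if for all continuous $\zeta$
\[
\Ent\zeta^2\le\frac1{2\rho}\Big\langle\sum_x\big(\osc_{a(x)}\zeta\big)^2\Big\rangle,
\qquad\text{respectively}\qquad
\Var\zeta\le\frac1\rho\Big\langle\sum_x\big(\osc_{a(x)}\zeta\big)^2\Big\rangle .
\]
Here $\Ent\zeta^2=\expec{\zeta^2\log\zeta^2}-\expec{\zeta^2}\log\expec{\zeta^2}$. We set $\gamma=\frac12$ under LSI and $\gamma=1$ under SG.
\end{definition}

LSI implies SG, and every i.i.d.\ ensemble satisfies LSI with a universal constant \cite[Lemma~1]{MO}. Unless stated otherwise, the positive constants $c,C$ depend only on $d,\lambda,\rho$.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $\expec{\cdot}$ be stationary and satisfy LSI or SG. For $T\ge1$ and finitely supported $f:\Z^d\to\R$ and $g,k:\Z^d\to\R^d$, set
\[
F=\sum\big(f\phi_T+g\cdot\nabla\phi_T+k\cdot a(\nabla\phi_T+\xi)\big),\qquad
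\sigma^2=\|f\|_{-1,T}^2+\|g\|_{\ell^2}^2+\|k\|_{\ell^2}^2 .
\]
Then
\begin{equation}\label{eq:T1}
\|F-\expec F\|_p\le Cp^\gamma\sigma\qquad\text{for all }p\ge2 .
\end{equation}
In particular, under LSI we have $\expec{\exp(F-\expec F)}\le\exp(C\sigma^2)$.
\end{theorem}

For the pointwise bounds we define, for $R\ge1$,
\[
\mu_T(R)=\min\{R,\sqrt T\}\times
\begin{cases}\log^{1/2}(2+T/R^2)&\text{for }d=2,\\ 1&\text{for }d>2.\end{cases}
\]

\begin{theorem}\label{T2}
Let $\expec{\cdot}$ be stationary and satisfy LSI or SG. There is $\alpha=\alpha(d,\lambda)\in(0,1)$ such that for all $T\ge1$ and $p\ge2$
\[
\|\phi_T(0)\|_p\le C\mu_T(p^{2\gamma/d}),\qquad
\|\nabla\phi_T(0)\|_p\le C\min\{p^{2\gamma/d},\sqrt T\}^{1-\alpha}.
\]
\end{theorem}

Under LSI the first bound cannot be improved, in any dimension and for any $\lambda$.

\begin{theorem}\label{T3}
The following holds for all $T\ge1$ and $p\ge2$.
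\begin{itemize}
\item[(a)] Let the $a(x)$ be i.i.d., and assume that $a(0)\xi$ is not almost surely constant. Then
$\|\phi_T(0)\|_p\ge c\min\{p^{1/d},\sqrt T\}$, where $c>0$ depends only on $d$, $\lambda$, $\xi$ and the law of $a(0)$.
\item[(b)] There are universal constants $c,\e_0>0$ with the following property. Let $d=2$ and $a(x)=\frac{1+\e X(x)}{1+\e}\,\mathrm{Id}$, where the $X(x)$ are independent uniform signs and $0<\e\le\e_0$. Then $\|\phi_T(0)\|_p\ge c\,\e\,\mu_T(\sqrt p)$.
\end{itemize}
\end{theorem}

If $a(0)\xi$ is almost surely constant, then $\phi_T=0$. So for $d>2$ the theorems determine the moments of $\phi_T$, up to constants, for all i.i.d.\ ensembles.

We next consider the equation $\nabla^*(a(\nabla\varphi+\xi))=0$. Let $\varphi$ be its solution with $\varphi(0)=0$ whose gradient is stationary, centered and square integrable. For $d>2$ let $\phi$ be the stationary, centered, square integrable solution. See \cite[Corollary~1]{BMN} for these objects.

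\begin{corollary}\label{C1}
Let $\expec{\cdot}$ be stationary and satisfy LSI.
\begin{itemize}
\item[(a)] We have $\expec{\exp(\sum g\cdot\nabla\varphi)}\le\exp(C\|g\|_{\ell^2}^2)$ for all finitely supported $g$, and $\expec{\exp(c|\nabla\varphi(0)|^{d/(1-\alpha)})}\le2$.
\item[(b)] If $d=2$, then $\expec{\exp\big(c|\varphi(x)|^2/\log(2+|x|)\big)}\le2$ for all $x\in\Z^2$.
\item[(c)] If $d>2$, then $\expec{\exp(c|\phi(0)|^d)}\le2$. For the ensembles of Theorem~\ref{T3}(a) we also have $\expec{\mathbf 1_{|\phi(0)|>t}}\ge\exp(-C't^d)$ for $t\ge1$, where $C'$ depends on the ensemble and on $\xi$.
\end{itemize}
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{T1} uses no scalar argument and applies verbatim to systems satisfying \eqref{ell}. Theorems~\ref{T1} and~\ref{T2} also remain true if, in LSI or SG, the oscillation is taken over $a|_{x+Q_{r_0}}$ for a fixed $r_0$, on which the constants then depend. The only change is to replace the site $x$ by this block in Step~2 of the proof of Lemma~\ref{L:reg}. This covers local functions of i.i.d.\ fields.
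\end{remark}

\begin{remark}
We do not determine the best exponent $\alpha$ for the gradient, and we do not claim that the powers of $p$ are optimal under SG alone. In $d=2$ the lower bound with the logarithm is proved only for the ensembles of Theorem~\ref{T3}(b).
\end{remark}

\subsection{Sketch of proof of Theorem~\ref{T1}}

Let $F=\sum g\cdot\nabla\phi_T$. For two coefficient fields $b,b'$ one has the exact formula
\[
F(b')-F(b)=-\sum\nabla v(b')\cdot(b'-b)\big(\nabla\phi_T(b)+\xi\big),
\]
where $v(b')$ solves an adjoint equation. The usual sensitivity calculus lets $b'\to b$ and then needs high moments of both factors, which costs powers of $p$. We keep $b$ and $b'$ apart. The factor $\nabla v(b')$ obeys a Meyers estimate, whatever $b'$ is. The other factor is evaluated at $b$, which we may take to be typical. This gives
\[
|F(b')-F(b)|\le L(b)\|b'-b\|_{\ell^2}\qquad\text{for all }b',
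\]
with $L$ of order $\|g\|_{\ell^2}$ for most $b$. It then suffices to know that the $\ell^2$-distance to a set of probability $\frac14$ has Gaussian tails.

That property does not follow from LSI. It fails, for example, for two-valued coefficients. However, $F$ is holomorphic in each $a(x)$. Hence $F(a)$ equals the average of $F(b)$ over complex fields $b$ drawn from a product of Poisson kernels. The law of $b$ satisfies a logarithmic Sobolev inequality with gradients in place of oscillations, and so has the required property. Jensen's inequality carries the bound back to $a$.

\subsection{Sketch of proof of Theorem~\ref{T2}}

Take $R=p^{2\gamma/d}\le\sqrt T$. By Theorem~\ref{T1}, the $p$-th moment of the average of $\phi_T$ over $Q_R$ is at most of order $\mu_T(R)$. By Theorem~\ref{T1} and Caccioppoli's inequality, that of the mean energy on $Q_R$ is of order one. Below the scale $R$ we use deterministic H\"older regularity. It shows that $\phi_T(0)$ differs from the average by $O(R)$. Equation \eqref{cor} has no maximum principle in general, so this regularity requires a proof.

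\section{Auxiliary results and proofs}\label{S:proofs}

\subsection{The corrector for complex coefficients}

For complex vectors, $v\cdot w$ is bilinear and $|v|$ is the Hermitian norm. For matrices, $|\cdot|$ is the operator norm and $1$ is the identity. Put $\kappa_0=(1-\lambda^2)^{1/2}<\kappa=(1-\lambda^2/2)^{1/2}<1$ and
\[
\K_0=\{b_0\in\C^{d\times d}:|1-\lambda b_0|\le\kappa_0\},\qquad
\K=\{b_0\in\C^{d\times d}:|1-\lambda b_0|\le\kappa\}.
\]
By \eqref{ell} we have $|v-\lambda a_0v|^2\le(1-2\lambda^2+\lambda^2)|v|^2$, so $\Omega_0\subset\K_0$. The set $\K$ is invariant under transposition. Its elements satisfy $|b_0|\le C$ and $\re(\bar v\cdot b_0v)\ge c|v|^2$.

To absorb the massive term we write
\[
Du=(T^{-1/2}u,\nabla u),\qquad \bb=\operatorname{diag}(1,b),\qquad U=1-\lambda\bb,\qquad \Pi=D(D^*D)^{-1}D^* .
\]
We identify $w\in\C^d$ with $(0,w)\in\C^{1+d}$. Then $|U|\le\kappa$ for $b\in\K^{\Z^d}$, and the corrector equation reads $D^*\bb(D\phi_T+\xi)=0$. The operator $\Pi$ is an orthogonal projection on $\ell^2(\Z^d;\C^{1+d})$. Its symbol is
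\[
\mathfrak M(\theta)=\frac{\hat D(\theta)\hat D(\theta)^*}{|\hat D(\theta)|^2},\qquad
\hat D(\theta)=(T^{-1/2},e^{i\theta_1}-1,\dots,e^{i\theta_d}-1).
\]
The symbols of $\Pi$ and of $(D^*D)^{-1}$ are real analytic on the torus. Hence their convolution kernels decay exponentially, at a rate depending on $T$. Let $\Gamma$ be the kernel of $\Pi$.

\begin{lemma}\label{L:well}
For $b\in\K^{\Z^d}$ and bounded $h:\Z^d\to\C^{1+d}$, the equation $D^*\bb Du=D^*h$ has a unique bounded solution, and
\begin{equation}\label{neumann}
Du=\Pi(UDu+\lambda h)=\lambda\sum_{n\ge0}(\Pi U)^n\Pi h .
\end{equation}
For fixed $T$ the series converges uniformly in $x$, in $b$ and in $\|h\|_{\ell^\infty}\le1$. If $h$ has finite support, $u$ decays exponentially, uniformly in $b$.
\end{lemma}

\begin{proof}
The equation is equivalent to $u=(D^*D)^{-1}D^*(UDu+\lambda h)$. So its bounded solutions correspond to the bounded fixed points of $W\mapsto\Pi(UW+\lambda h)$. For any $y$ and either sign, the norm of $e^{\pm\delta|\cdot-y|}\,\Pi\,e^{\mp\delta|\cdot-y|}$ on $\ell^2$ is at most $1+\sum_z|\Gamma(z)|(e^{\delta|z|}-1)$. This is at most $\kappa^{-1/2}$ for small $\delta=\delta(d,\lambda,T)>0$. Thus $\Pi U$ has norm at most $\kappa^{1/2}$ on the corresponding weighted spaces. The decaying weight gives uniqueness and $|(\Pi U)^n\Pi h(y)|\le C(T)\kappa^{n/2}\|h\|_{\ell^\infty}$. The growing weight gives the decay.
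\end{proof}

Taking $h=-b\xi$ defines $\phi_T(b;\cdot)$ for all $b\in\K^{\Z^d}$. From now on we often drop the index $T$, and we set $E=\nabla\phi+\xi$. Each term of the series \eqref{neumann} is continuous in $b$ and polynomial in each $b(x)$. Therefore $D\phi(b;y)$ is continuous on the compact space $\K^{\Z^d}$, and it is holomorphic in each $b(x)$ in the interior of $\K$. By uniqueness, $\phi$ commutes with shifts. Under any stationary measure, $\nabla\phi$ is thus centered. So is $\phi$, as we see by averaging the equation.

\subsection{Energy and sensitivity estimates}

\begin{lemma}[Caccioppoli's inequality]\label{L:cacc}
Let $b\in\K^{\Z^d}$, $T\in[1,\infty]$ and $R\ge1$. If $D^*\bb Du=D^*h$ in $Q_{2R}$, then
\[
\fint_{Q_R}|Du|^2\le C\fint_{Q_{4R}}\big(R^{-2}|u|^2+|h|^2\big).
\]
\end{lemma}

\begin{proof}
Test with $\chi^2\bar u$, where $\chi(x)=\min\{1,(2-|x|_\infty/R)_+\}$, and take real parts. We have
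$\nabla_i(\chi^2\bar u)=\chi^2\nabla_i\bar u+\bar u(\cdot+e_i)\nabla_i\chi^2$ and $|\nabla_i\chi^2|\le2\chi/R+1/R^2$.
The terms containing a factor $\chi|Du|$ are handled by Young's inequality. In the remaining term $R^{-2}|u(\cdot+e_i)||\nabla u|$ we bound $|\nabla u|$ by the neighbouring values of $|u|$.
\end{proof}

\begin{lemma}\label{L:energy}
Let the norms $\|\cdot\|_p$, $p\ge2$, refer to any stationary probability measure on $\K^{\Z^d}$. Set $e_p(R)=\|(\fint_{Q_R}|D\phi|^2)^{1/2}\|_p$. Then for all integers $\ell\ge1$
\[
e_p(\ell)\le C\Big(1+\Big\|\fint_{Q_\ell}D\phi\Big\|_p\Big),\qquad\text{and}\qquad e_p(\ell)\le C\quad\text{if }\ell\ge\sqrt T .
\]
The constants depend only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $R=M\ell$ with an integer $M$. The function $\psi=\phi-\eta_\ell*\phi$ solves
\[
D^*\bb D\psi=-D^*\bb(\xi+\eta_\ell*D\phi).
\]
Writing $\phi(x)-\phi(x+z)$, $z\in Q_\ell$, as a sum along a lattice path gives $\|\psi\|_{\ell^2(Q_{4R})}\le d\ell\|\nabla\phi\|_{\ell^2(Q_{5R})}$. Covering and stationarity give $e_p(5R)\le Ce_p(R)$. By Lemma~\ref{L:cacc}, Minkowski's inequality and stationarity,
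\[
e_p(R)\le CM^{-1}e_p(R)+C\big(1+\|(\eta_\ell*D\phi)(0)\|_p\big).
\]
Since $e_p(R)<\infty$, we can fix $M=M(d,\lambda)$ and absorb the first term on the right. The first claim follows from $e_p(\ell)\le Ce_p(M\ell)$. If $\ell\ge\sqrt T$, we repeat the argument with $\psi=\phi$, using $|\phi|\le\ell|D\phi|$.
\end{proof}

For a random field $W$ on a probability space with expectation $\E$, write
\[
\|W\|_{\ell^2(L^s)}^2=\sum_x\E[|W(x)|^s]^{2/s}.
\]

\begin{lemma}\label{L:meyers}
There is $s=s(d,\lambda)\in(2,4]$ such that $\Pi$ has norm at most $\kappa^{-1/2}$ on $\ell^2(L^s)$, for every probability space and every $T\ge1$.
\end{lemma}

\begin{proof}
On $[-\pi,\pi]^d$ we have $c|\theta|\le|\hat D(\theta)|\le C$, and the derivatives of $\hat D$ are bounded. Hence $|\partial^\beta\mathfrak M(\theta)|\le C_\beta|\theta|^{-|\beta|}$, uniformly in $T$. Split $\mathfrak M$ smoothly into pieces supported where $|\theta|\sim2^{-j}$, $j\ge0$. Integration by parts shows that their kernels satisfy
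\[
|\Gamma_j(x)|+2^j|\nabla\Gamma_j(x)|\le C2^{-jd}(1+2^{-j}|x|)^{-d-2}.
\]
Summing over $j$, we obtain
\begin{equation}\label{kernel}
|\Gamma(x)|\le C(1+|x|)^{-d},\qquad|\nabla\Gamma(x)|\le C(1+|x|)^{-d-1}.
\end{equation}

We use the vector-valued Calder\'on--Zygmund theorem \cite{BCP}, which holds on spaces of homogeneous type such as $\Z^d$ \cite{GLY}. It concerns a convolution operator on $\ell^r(\Z^d;X)$, $X$ a Banach space, whose kernel obeys \eqref{kernel} in operator norm. If the operator is bounded for one $r\in(1,\infty)$, then it is bounded for all such $r$. The new bound depends only on $d$, the exponents, the given bound and the constant in \eqref{kernel}.

With $X=\C^{1+d}$, we find that $\Pi$ is bounded on $\ell^4$, and hence on $\ell^4(L^4)$ by Fubini's theorem. With $X=L^4$, we find that it has norm at most $C(d)$ on $\ell^2(L^4)$. On $\ell^2(L^2)$ its norm is $1$. By complex interpolation its norm on $\ell^2(L^s)$ is at most $C(d)^{2-4/s}$, which tends to $1$ as $s\downarrow2$.
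\end{proof}

We fix this $s$ and define $q=q(d,\lambda)$ by $\frac1q+\frac1s=\frac12$. For $h:\Z^d\to\C^{1+d}$ and $k:\Z^d\to\C^d$ in $\ell^1$, we consider
\begin{equation}\label{F}
F(b)=\sum\big(h\cdot D\phi(b)+k\cdot bE(b)\big).
\end{equation}
We let $\|b'-b\|^2=\sum_x|b'(x)-b(x)|_{\rm F}^2\in[0,\infty]$, where $|\cdot|_{\rm F}$ is the Frobenius norm.

\begin{lemma}\label{L:lip}
Let $h$ and $k$ be finitely supported. There is a continuous function $L\ge0$ on $\K^{\Z^d}$ such that
\begin{equation}\label{lip}
|F(b')-F(b)|\le L(b)\,\|b'-b\|\qquad\text{whenever }b,b'\in\K^{\Z^d}\text{ and }\|b'-b\|<\infty .
\end{equation}
For every stationary probability measure on $\K^{\Z^d}$, with expectation $\E$, it satisfies
\begin{equation}\label{Lbound}
\E[L^2]^{1/2}\le C\big(\|h\|_{\ell^2}+\|k\|_{\ell^2}\big)\,\E[|E(0)|^q]^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
\step1 Representation formula.
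The bounded function $\psi=\phi(b')-\phi(b)$ satisfies
\[
D^*\bb'D\psi=-\nabla^*\big((b'-b)E(b)\big),\qquad b'E(b')-bE(b)=b'\nabla\psi+(b'-b)E(b).
\]
Let $v=v(b')$ be the solution of $D^*(\bb')^tDv=D^*\tilde h$, where $\tilde h=h+(b')^tk$. It decays exponentially, so we may sum by parts:
\[
\sum\tilde h\cdot D\psi=\sum Dv\cdot\bb'D\psi=-\sum\nabla v\cdot(b'-b)E(b).
\]
Therefore
\[
F(b')-F(b)=\sum\big(k-\nabla v(b')\big)\cdot(b'-b)E(b).
\]
By the Cauchy--Schwarz inequality, \eqref{lip} holds with
\[
L(b)^2=\sup_{b'\in\K^{\Z^d}}\Lambda(b,b'),\qquad
\Lambda(b,b')=\sum_x|k(x)-\nabla v(b';x)|^2\,|E(b;x)|^2 .
\]
By Lemma~\ref{L:well}, $\Lambda$ is continuous on a compact metrizable space. Hence $L$ is continuous.

\step2 Proof of \eqref{Lbound}.
Let $b\mapsto b'(b)$ be any measurable map, and regard $W=Dv(b'(b))$ and $\tilde h$ as random fields. By the uniform decay, $W\in\ell^2(L^s)$. From \eqref{neumann} and Lemma~\ref{L:meyers} we get
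\[
\|W\|_{\ell^2(L^s)}\le\kappa^{-1/2}\big(\kappa\|W\|_{\ell^2(L^s)}+\lambda\|\tilde h\|_{\ell^2(L^s)}\big).
\]
Thus $\|W\|_{\ell^2(L^s)}\le C(\|h\|_{\ell^2}+\|k\|_{\ell^2})$. No stationarity of $b'(b)$ is needed here. H\"older's inequality at each site and the stationarity of $E$ now give
\[
\E\big[\Lambda(b,b'(b))\big]\le C\big(\|h\|_{\ell^2}+\|k\|_{\ell^2}\big)^2\,\E[|E(0)|^q]^{2/q}.
\]
Take a dense sequence $(b_j)$ in $\K^{\Z^d}$. Let $b'(b)$ be the first maximizer of $\Lambda(b,\cdot)$ among $b_1,\dots,b_n$, and let $n\uparrow\infty$. Monotone convergence yields \eqref{Lbound}.
\end{proof}

\subsection{From oscillations to gradients}\label{SS:reg}

In this subsection and the next, $\expec{\cdot}$ is a stationary ensemble on $S^{\Z^d}$ for a compact set $S\subset\K_0$. It satisfies LSI or SG, with oscillations taken over $S$. The case of main interest is $S=\Omega_0$; complex sets $S$ are needed for Theorem~\ref{T3}(b).

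Let $\Sigma=\{\lambda^{-1}(1-\kappa V):V\text{ unitary}\}\subset\K$, and let $\nu$ be the image on $\Sigma$ of the Haar probability measure. Every $a_0\in\K_0$ has the form $\lambda^{-1}(1-\kappa Z)$ with $|Z|\le\kappa_0/\kappa<1$. We set
\[
P_{a_0}(db_0)=\frac{\det(1-ZZ^*)^d}{|\det(1-ZV^*)|^{2d}}\,\nu(db_0),\qquad b_0=\lambda^{-1}(1-\kappa V).
\]
This density is continuous in $(a_0,b_0)$ and lies between $1/C$ and $C$. It is the Poisson kernel of the matrix ball. Hua's formula \cite{Hua} states that $P_{a_0}$ is a probability measure and that
\begin{equation}\label{hua}
\Psi(a_0)=\int\Psi\,dP_{a_0}
\end{equation}
for every $\Psi$ that is continuous on $\K$ and holomorphic in its interior. We define
\[
P_a=\bigotimes_{x\in\Z^d}P_{a(x)},\qquad\Pb=\expec{P_a}.
\]
Then $\Pb$ is a stationary probability measure on $\Sigma^{\Z^d}$. From now on $\E$ is its expectation.

\begin{lemma}\label{L:reg}
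Let $p\ge2$.
\begin{itemize}
\item[(a)] For $F$ as in \eqref{F}, we have $\expec{|F-\expec F|^p}\le\E[|F-\E F|^p]$.
\item[(b)] If $A\subset\Sigma^{\Z^d}$ is closed and $\Pb(A)\ge\frac14$, then $\dist(b,A)=\inf_{b'\in A}\|b-b'\|$ satisfies $\E[\dist(\cdot,A)^p]^{1/p}\le Cp^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
\step1 Proof of (a).
Let $b^n$ equal $b$ on $Q_n$ and $a$ elsewhere. Applying \eqref{hua} at one site after another gives $F(a)=\int F(b^n)P_a(db)$. Since $F$ is bounded and continuous, letting $n\uparrow\infty$ gives $F(a)=\int F\,dP_a$. Hence $\expec F=\E F$, and (a) is Jensen's inequality.

\step2 Functional inequalities for $\Pb$.
With the metric induced by $|\cdot|_{\rm F}$, the set $\Sigma$ is a compact connected Riemannian manifold, and $\nu$ is its normalized volume. So $\nu$ satisfies the Poincar\'e and logarithmic Sobolev inequalities with the Riemannian gradient \cite{Rot}. Both inequalities survive multiplication by a density that is bounded above and below, and both pass to products with the same constant \cite[Chapters~3 and~5]{Led}.

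Let $\zeta$ be a real Lipschitz function of finitely many $b(x)$, and let $\partial_x\zeta$ be its gradient in $b(x)$. Uniformly in $a$, we then have
\begin{equation}\label{product}
\Var_{P_a}\zeta+\Ent_{P_a}\zeta^2\le C\int\sum_x|\partial_x\zeta|^2\,dP_a .
\end{equation}
Put $Y(a)=\|\zeta\|_{L^2(P_a)}$, which is continuous in $a$. Let $\zeta_x$ be the $\nu$-average of $\zeta$ over the variable $b(x)$. If $\tilde a$ agrees with $a$ outside $x$, then $\|\zeta_x\|_{L^2(P_{\tilde a})}=\|\zeta_x\|_{L^2(P_a)}$. The bounds on the densities and the Poincar\'e inequality for $\nu$ give
\[
\big|Y(\tilde a)-\|\zeta_x\|_{L^2(P_a)}\big|^2\le\int|\zeta-\zeta_x|^2\,dP_{\tilde a}\le C\int|\partial_x\zeta|^2\,dP_a .
\]
Hence $(\osc_{a(x)}Y)^2\le C\int|\partial_x\zeta|^2dP_a$. The same argument gives this bound for $Y_1(a)=\int\zeta\,dP_a$. We also have
\[
\Ent_\Pb\zeta^2=\expec{\Ent_{P_a}\zeta^2}+\Ent Y^2,\qquad
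\Var_\Pb\zeta=\expec{\Var_{P_a}\zeta}+\Var Y_1 .
\]
We bound the first terms by \eqref{product} and the second terms by LSI or SG. The result is
\begin{equation}\label{grad}
\Ent_\Pb\zeta^2\le C\,\E\sum_x|\partial_x\zeta|^2\ \text{ under LSI},\qquad
\Var_\Pb\zeta\le C\,\E\sum_x|\partial_x\zeta|^2\ \text{ under SG}.
\end{equation}

\step3 Proof of (b).
Let $G$ be a function of finitely many variables with $\sum_x|\partial_xG|^2\le1$. The first inequality in \eqref{grad} implies $\Pb(|G-\E G|>t)\le2e^{-ct^2}$, by Herbst's argument. The second implies $\Pb(|G-\E G|>t)\le Ce^{-ct}$, by the Gromov--Milman theorem. See \cite[Chapters~3 and~5]{Led} for both. In either case $\E[|G-\E G|^p]^{1/p}\le Cp^\gamma$.

We apply this to
\[
G_n(b)=\min_{b'\in A}\Big(\sum_{x\in Q_n}|b(x)-b'(x)|_{\rm F}^2\Big)^{1/2}.
\]
Since $G_n=0$ on $A$, we have $\E G_n\le2(\Var_\Pb G_n)^{1/2}\le C$. Thus $\E[G_n^p]^{1/p}\le Cp^\gamma$. As $A$ is compact, $G_n\uparrow\dist(\cdot,A)$, and (b) follows.
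\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

We prove a slightly more general statement.

\begin{proposition}\label{P:main}
In the setting of Section~\ref{SS:reg}, every $F$ as in \eqref{F} satisfies
\[
\|F-\expec F\|_p\le Cp^\gamma\big(\|h\|_{\ell^2}+\|k\|_{\ell^2}\big)\qquad\text{for all }p\ge2\text{ and }T\ge1 .
\]
\end{proposition}

\begin{proof}
Since $D\phi$ is bounded, we may assume that $h$ and $k$ are finitely supported. Let $N=\E[|E(0)|^q]^{1/q}$, which is finite.

\step1 We claim that
\begin{equation}\label{preT1}
\E[|F-\E F|^p]^{1/p}\le Cp^\gamma N\big(\|h\|_{\ell^2}+\|k\|_{\ell^2}\big).
\end{equation}
Let $t_0$ be a median of $\re F$ under $\Pb$, and let $L_0=2\E[L^2]^{1/2}$. The sets
\[
A_\pm=\{b\in\Sigma^{\Z^d}:L(b)\le L_0,\ \pm(\re F(b)-t_0)\ge0\}
\]
are closed. By Chebyshev's inequality they have probability at least $\frac14$. We use \eqref{lip} with $b\in A_\pm$ and arbitrary $b'$. For $\Pb$-almost every $b'$ this gives
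\[
-L_0\dist(b',A_+)\le\re F(b')-t_0\le L_0\dist(b',A_-).
\]
By Lemma~\ref{L:reg}(b), $\E[|\re F-t_0|^p]^{1/p}\le Cp^\gamma L_0$. Replacing the median by the mean costs a factor $2$. The imaginary part is treated in the same way, and \eqref{Lbound} yields \eqref{preT1}.

\step2 We claim that $N\le C$.
Stationarity and the inclusion $\ell^2\subset\ell^q$ give, for every integer $\ell\ge1$,
\[
N^q=\E\fint_{Q_\ell}|E|^q\le|Q_\ell|^{\frac q2-1}\,\E\Big(\fint_{Q_\ell}|E|^2\Big)^{q/2}.
\]
We apply Lemma~\ref{L:energy} to the measure $\Pb$. We then apply \eqref{preT1}, with $p=q$, to the components of the centered variable $\fint_{Q_\ell}D\phi$. This gives
\[
N\le C|Q_\ell|^{\frac12-\frac1q}\big(1+|Q_\ell|^{-\frac12}N\big).
\]
For $\ell=\ell(d,\lambda,\rho)$ large enough, the last term can be absorbed.

The proposition now follows from \eqref{preT1} and Lemma~\ref{L:reg}(a).
\end{proof}

To deduce Theorem~\ref{T1}, put $w=(D^*D)^{-1}f$. Then $Dw\in\ell^1$, $\|Dw\|_{\ell^2}=\|f\|_{-1,T}$ and $\sum f\phi=\sum Dw\cdot D\phi$. So \eqref{eq:T1} is Proposition~\ref{P:main} with $h=Dw+g$. For a centered variable, the moment bound with $\gamma=\frac12$ is equivalent, up to constants, to the bound on the Laplace transform. \qed

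\subsection{Proof of Theorem~\ref{T2}}

We use the following estimate, which is proved in Section~\ref{S:DG}.

\begin{proposition}\label{P:DG}
There are $\alpha_0\in(0,1)$ and $C$, depending only on $d$ and $\lambda$, such that the following holds. If $a\in\Omega$ and $\nabla^*(a\nabla u)=0$ in $Q_R$, then
\[
\fint_{Q_r}|\nabla u|^2\le C\Big(\frac Rr\Big)^{2-2\alpha_0}\fint_{Q_R}|\nabla u|^2\qquad\text{for }1\le r\le R .
\]
\end{proposition}

Fix $\alpha=\alpha_0/2$ and $p\ge2$. Set $\Phi=\|\phi(0)\|_p<\infty$ and $m(r)=\|(\fint_{Q_r}|E|^2)^{1/2}\|_p$.

\step1 Small scales. We claim that for $1\le r\le R$
\begin{align}
m(r)&\le C(R/r)^{1-\alpha}\big(m(R)+R\Phi/T\big),\label{morrey}\\
\Phi&\le\Big\|\fint_{Q_R}\phi\Big\|_p+CR\big(1+m(R)\big)+C_1\frac{R^2}T\Phi,\label{Phi}
\end{align}
where $C_1=C_1(d,\lambda)\ge1$.

The function $u=\phi+\xi\cdot x$ satisfies $\nabla u=E$ and $\nabla^*(a\nabla u)=-\phi/T$. For $M\ge2$, let $w$ solve the same equation in $Q_{Mr}$ and vanish outside. The energy estimate and Poincar\'e's inequality give $\|\nabla w\|_{\ell^2}\le CMrT^{-1}\|\phi\|_{\ell^2(Q_{Mr})}$. We apply Proposition~\ref{P:DG} to $u-w$ and take $L^p$-norms. By stationarity,
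\[
m(r)\le CM^{1-\alpha_0}m(Mr)+C(M)\,r\Phi/T .
\]
Fix $M$ so that $CM^{1-\alpha_0}\le M^{1-\alpha}$. Then
\[
r^{1-\alpha}m(r)\le(Mr)^{1-\alpha}m(Mr)+Cr^{2-\alpha}\Phi/T ,
\]
and iteration gives \eqref{morrey}. By Poincar\'e's inequality on the cubes of radii $r=2^{-j}R\ge1$,
\[
\Big\|\phi(0)-\fint_{Q_R}\phi\Big\|_p\le C\sum_rr\big(1+m(r)\big).
\]
Inserting \eqref{morrey} and summing the geometric series gives \eqref{Phi}.

\step2 Large scales.
We have $|\hat\eta_R|\le1$ and $\|\eta_R\|_{\ell^2}^2\le CR^{-d}$. We split the Fourier integral at $|\theta|=1/R$. For $1\le R\le\sqrt T$ this gives
\begin{equation}\label{Hminus}
\|\eta_R\|_{-1,T}^2\le C\int_{|\theta|\le1/R}\frac{d\theta}{T^{-1}+|\theta|^2}+CR^{2-d}\le CR^{-d}\mu_T(R)^2 .
\end{equation}
Let $c_1=(2C_1)^{-1/2}$. If $c_1\sqrt T<1$, then Lemma~\ref{L:energy} with $\ell=\lceil\sqrt T\rceil$ gives $\|D\phi(0)\|_p\le C$, and the theorem holds. Otherwise we put $R=\lfloor\min\{p^{2\gamma/d},c_1\sqrt T\}\rfloor$ and claim that
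\begin{equation}\label{large}
m(R)\le C,\qquad\Big\|\fint_{Q_R}\phi\Big\|_p\le C\mu_T(R).
\end{equation}
If $p^{2\gamma/d}\le c_1\sqrt T$, then $p^\gamma\le CR^{d/2}$. In this case the first bound follows from Lemma~\ref{L:energy} and Proposition~\ref{P:main}, and the second from Theorem~\ref{T1} and \eqref{Hminus}. In the other case $R$ is comparable to $\sqrt T$. Then $e_p(R)\le Ce_p(\lceil\sqrt T\rceil)\le C$, which implies both bounds because $|\phi|\le\sqrt T|D\phi|$.

\step3 Conclusion.
By the choice of $c_1$, the last term in \eqref{Phi} can be absorbed. With \eqref{large} we get $\Phi\le C\mu_T(R)\le C\mu_T(p^{2\gamma/d})$. In particular $R\Phi/T\le C$. So \eqref{morrey} with $r=1$ gives $\|E(0)\|_p\le Cm(1)\le CR^{1-\alpha}$. \qed

\subsection{Proof of Theorem~\ref{T3}}

\step1 Proof of (a).
We force an interface in the coefficients. Choose $a_\pm$ in the support of the law of $a(0)$ and an index $j$ such that $\delta=|e_j\cdot(a_+-a_-)\xi|>0$. Let $a^0(x)=a_+$ for $x_j\ge0$, and $a^0(x)=a_-$ for $x_j<0$. Put $R=\lfloor\min\{p^{1/d},\sqrt T\}\rfloor$ and $w=\chi(\cdot/R)$. Here $\chi\ge0$ is smooth, is supported in $(-1,1)^d$, and equals $1$ on $[-\frac12,\frac12]^d$. Testing \eqref{cor} with $w$ gives
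\begin{equation}\label{interface}
\sum\nabla w\cdot a^0\xi=-\sum f\phi-\sum\nabla w\cdot(a-a^0)E,\qquad f=\frac wT+\nabla^*\big((a^0)^t\nabla w\big).
\end{equation}
The left-hand side equals $-e_j\cdot(a_+-a_-)\xi\sum_{x_j=0}w(x)$, so its modulus is at least $c\delta R^{d-1}$. The function $f$ is supported in $Q_{R+1}$ and satisfies $|f|\le C(R^{-2}+R^{-1}\mathbf 1_{x_j=0})$. Thus $\|f\|_{\ell^1}\le CR^{d-2}$.

On the event $A=\{|a-a^0|\le\e\text{ on }Q_R\}$, Lemma~\ref{L:cacc} bounds the last sum in \eqref{interface} by
\[
C\e R^{d-1}\Big(1+R^{-1}\Big(\fint_{Q_{4R}}|\phi|^2\Big)^{1/2}\Big).
\]
Take $\e$ to be a small multiple of $\delta$. On $A$ we then have
\[
c\delta R\le R^{2-d}\sum|f||\phi|+\Big(\fint_{Q_{4R}}|\phi|^2\Big)^{1/2}.
\]
By stationarity, the $L^p$-norm of the right-hand side is at most $C\|\phi(0)\|_p$. By independence, $A$ has probability at least $e^{-C'R^d}\ge e^{-C'p}$, where $C'$ depends on $\e$ and on the law. Hence $\|\phi(0)\|_p\ge c\delta e^{-C'}R$.

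\step2 Proof of (b).
Let $\e\le\frac14$ and $\beta=(1+\e)^{-1}$. Put $R=\lfloor\min\{\sqrt p,\sqrt T\}\rfloor$ and $n=\max\{2,R^2\}\le p$. For complex $|z|\le\frac12$ consider
\[
b_z=\beta(1+zX)\,\mathrm{Id},\qquad F(z)=\sum\eta_R\,\phi_T(b_z).
\]
Since $|1-\frac14b_z|\le\frac{15}{16}$, these i.i.d.\ fields take values in the set $\K_0$ associated with $\lambda=\frac14$. They satisfy LSI with a universal constant. Proposition~\ref{P:main}, applied as in the proof of Theorem~\ref{T1}, and \eqref{Hminus} give $\|F(z)\|_n\le C\mu_T(R)$. By \eqref{neumann}, $F$ is holomorphic in $z$, and $F(0)=0$. Cauchy's formula on $|z|=\frac12$ yields
\begin{equation}\label{cauchy}
\|F(\e)-\e F'(0)\|_n\le C\e^2\mu_T(R).
\end{equation}
Differentiating the equation at $z=0$, we find
\[
F'(0)=-\beta\sum t\,X,\qquad t=\xi\cdot\nabla\big(\tfrac1T+\beta\nabla^*\nabla\big)^{-1}\eta_R .
\]

Suppose that $|\theta|\le c/R$ and that $\theta$ makes an angle of at most $\pi/4$ with $\xi$. Then $|\hat\eta_R(\theta)|\ge\frac12$ and $|\sum_j\xi_j(e^{i\theta_j}-1)|\ge c|\theta|$. For all $\theta\in[-\pi,\pi]^2$ we have $|\hat\eta_R(\theta)|\le C\prod_j(1+R|\theta_j|)^{-1}$. Therefore
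\begin{gather*}
\|t\|_{\ell^2}^2\ge c\int_0^{c/R}\frac{r^3\,dr}{(T^{-1}+r^2)^2}\ge c\log(2+T/R^2),\\
\|t\|_{\ell^\infty}\le C\int\frac{|\hat\eta_R|}{|\theta|}\,d\theta\le C\Big(\int_0^\infty\frac{dr}{\sqrt r\,(1+Rr)}\Big)^2\le\frac CR .
\end{gather*}
Let $(t_i^*)$ be the decreasing rearrangement of $|t|$. Hitczenko's inequality \cite{Hit} states that
\[
\Big\|\sum tX\Big\|_n\ge c\Big(\sum_{i\le n}t_i^*+\sqrt n\Big(\sum_{i>n}(t_i^*)^2\Big)^{1/2}\Big).
\]
We have $\|t\|_{\ell^2}^2\le\|t\|_{\ell^\infty}\sum_{i\le n}t_i^*+\sum_{i>n}(t_i^*)^2$ and $\|t\|_{\ell^\infty}\le C\|t\|_{\ell^2}/\sqrt n$. So the right-hand side of Hitczenko's inequality is at least $c\sqrt n\|t\|_{\ell^2}\ge c\mu_T(R)$. By stationarity and \eqref{cauchy},
\[
\|\phi_T(0)\|_p\ge\|F(\e)\|_n\ge(c\e-C\e^2)\mu_T(R).
\]
This proves (b), because $\mu_T(R)$ is comparable to $\mu_T(\sqrt p)$. \qed

\section{A De Giorgi--Nash estimate without maximum principle}\label{S:DG}

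We prove Proposition~\ref{P:DG}. The level set method needs a sign condition on the off-diagonal entries of the discrete operator; see \cite{DSS} for the finite element version. We instead show that every blow-down limit solves a scalar equation in the continuum. We then use the De~Giorgi--Nash theorem \cite[Theorem~8.24]{GT} in the following form. Let $\mathcal U=(-\frac12,\frac12)^d$, and let $A$ be a measurable, bounded, uniformly elliptic matrix field, not necessarily symmetric. Then every solution $u\in H^1(\mathcal U)$ of $\operatorname{div}(A\nabla u)=0$ satisfies
\[
\|u\|_{C^{\alpha_1}(\frac12\mathcal U)}\le C\|u\|_{L^2(\mathcal U)},
\]
where $\alpha_1\in(0,1)$ and $C$ depend only on $d$ and the ellipticity bounds.

\step1 Compactness.
Let $R_n\to\infty$ and $a_n\in\Omega$. Let $\nabla^*(a_n\nabla u_n)=0$ in $Q_{R_n}$, with $\fint_{Q_{R_n}}u_n=0$ and $\fint_{Q_{R_n}}|\nabla u_n|^2=1$. We claim that, along a subsequence and for every $\tau\in(0,\frac1{20}]$,
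\begin{equation}\label{compact}
\limsup_{n\to\infty}\fint_{Q_{\tau R_n}}|\nabla u_n|^2\le C_0\tau^{2\alpha_1-2},
\end{equation}
where $C_0$ and $\alpha_1$ depend only on $d$ and $\lambda$.

For $y\in\mathcal U$ and $x=\lfloor R_ny\rfloor$, set
\[
\hat u_n(y)=u_n(x)/R_n,\qquad G_n(y)=\nabla u_n(x),\qquad J_n(y)=a_n(x)\nabla u_n(x).
\]
These functions are bounded in $L^2(\mathcal U)$, the first by Poincar\'e's inequality. Moreover, $G_n$ consists of the difference quotients of $\hat u_n$ with step $1/R_n$. Hence translating $\hat u_n$ by a small vector $z$ changes it by at most $C(|z|+1/R_n)$ in $L^2(\mathcal U)$. By the Kolmogorov--Riesz theorem, along a subsequence,
\[
\hat u_n\to u,\qquad G_n\rightharpoonup\nabla u,\qquad J_n\rightharpoonup J\qquad\text{in }L^2(\mathcal U).
\]
Here $\|u\|_{H^1(\mathcal U)}\le C$. Testing the equation with smooth functions gives $\operatorname{div}J=0$.

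Now let $0\le\zeta\in C_c^\infty(\mathcal U)$, and test the equation with $\zeta(x/R_n)u_n(x)$. By the discrete product rule and the strong convergence of $\hat u_n$,
\[
\lim_{n\to\infty}\int\zeta\,G_n\cdot J_n=-\int u\,J\cdot\nabla\zeta=\int\zeta\,J\cdot\nabla u .
\]
By \eqref{ell} we have $G_n\cdot J_n\ge\lambda|G_n|^2\ge\lambda|J_n|^2$. Weak lower semicontinuity therefore gives
\[
J\cdot\nabla u\ge\lambda|\nabla u|^2,\qquad J\cdot\nabla u\ge\lambda|J|^2\qquad\text{almost everywhere.}
\]
In particular $|J|\le\lambda^{-1}|\nabla u|$. Where $\nabla u=0$ we put $A=1$. Elsewhere we put
\[
A=\frac{J}{|\nabla u|}\otimes e+\lambda^{-3}(1-e\otimes e),\qquad e=\frac{\nabla u}{|\nabla u|}.
\]
Then $A\nabla u=J$ and $|A|\le2\lambda^{-3}$. For $v=te+w$ with $w\perp e$,
\[
v\cdot Av\ge\lambda t^2-\lambda^{-1}|t||w|+\lambda^{-3}|w|^2\ge\tfrac\lambda2|v|^2 .
\]
So the De~Giorgi--Nash theorem applies to $u$. We use Lemma~\ref{L:cacc}, with $T=\infty$, for the function $u_n-R_nu(0)$. It bounds the left-hand side of \eqref{compact} by
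\[
C\tau^{-2}\fint_{(-5\tau,5\tau)^d}|u-u(0)|^2\le C_0\tau^{2\alpha_1-2}.
\]

\step2 Iteration.
Put $\alpha_0=\alpha_1/2$, and fix $\tau\le\frac1{20}$ with $2C_0\tau^{2\alpha_1-2}\le\tau^{2\alpha_0-2}$. There is $R_0=R_0(d,\lambda)\ge1/\tau$ such that, for $R\ge R_0$, every solution in $Q_R$ satisfies
\[
\fint_{Q_{\tau R}}|\nabla u|^2\le\tau^{2\alpha_0-2}\fint_{Q_R}|\nabla u|^2 .
\]
Otherwise a normalized sequence of counterexamples would contradict \eqref{compact}. Iterating this inequality proves the proposition for $r\ge R_0$. For $r<R_0$, the average over $Q_r$ is at most $C$ times the average over $Q_{\min\{R,R_0\}}$. \qed

\section{Applications}\label{S:app}

\subsection{The corrector without cut-off}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorem~\ref{T1}, $\nabla\phi_T(0)$ is bounded in $L^2$ and $\|\phi_T(0)\|_2/T\to0$. So every weak limit of $\nabla\phi_T$ is a stationary, centered gradient field that solves the corrector equation. By uniqueness it equals $\nabla\varphi$. For $d>2$, $\phi_T(0)$ is bounded in $L^2$ as well, and $\phi_T$ converges weakly to $\phi$ for the same reason.

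Norms in $L^p$ are weakly lower semicontinuous, so the moment bounds of Theorems~\ref{T1} and~\ref{T2} pass to the limit. A bound $\|X\|_p\le Cp^{1/\beta}$ for all $p\ge2$ implies $\expec{\exp(c|X|^\beta)}\le2$. This gives (a) and the upper bound in (c). For (b) we use Theorem~\ref{T1} with $f=\delta_x-\delta_0$, for which
\[
\|f\|_{-1,T}^2\le C\int_{[-\pi,\pi]^2}\frac{\min\{1,|x|^2|\theta|^2\}}{|\theta|^2}\,d\theta\le C\log(2+|x|).
\]

The proof of Theorem~\ref{T3}(a) applies to $\phi$, with $T=\infty$. Hence $c'p^{1/d}\le\|\phi(0)\|_p\le Cp^{1/d}$, with $c'>0$ depending on the ensemble and on $\xi$. By the Paley--Zygmund inequality for $|\phi(0)|^p$, the event $\{|\phi(0)|>\frac12\|\phi(0)\|_p\}$ has probability at least
\[
(1-2^{-p})^2\Big(\frac{\|\phi(0)\|_p}{\|\phi(0)\|_{2p}}\Big)^{2p}\ge e^{-C'p}.
\]
Choosing $p=\max\{2,(2t/c')^d\}$ gives the lower bound in (c).
\end{proof}

\subsection{Approximation of the homogenized coefficients}

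The average $J_{T,R}=\fint_{Q_R}a(\nabla\phi_T+\xi)$ approximates $a_{\hom}\xi$ from a single realization. Its random error has Gaussian tails at the central limit scale, uniformly in the cut-off.

\begin{corollary}
Let $\expec{\cdot}$ be stationary and satisfy LSI. For all $T,R\ge1$ and $t>0$, the probability that $|J_{T,R}-\expec{J_{T,R}}|>t$ is at most $2d\exp(-cR^dt^2)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T1} with $k$ a multiple of $\eta_Re_i$, for $i=1,\dots,d$, and use Chernoff's bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} S.~Armstrong and T.~Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.
\bibitem{AKM17} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, The additive structure of elliptic homogenization, \emph{Invent. Math.} 208 (2017).
\bibitem{AKM19} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.
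\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BMN} J.~Ben-Artzi, D.~Marahrens and S.~Neukamm, Moment bounds on the corrector of stochastic homogenization of non-symmetric elliptic finite difference equations, arXiv:1407.6984.
\bibitem{BCP} A.~Benedek, A.~P.~Calder\'on and R.~Panzone, Convolution operators on Banach space valued functions, \emph{Proc. Nat. Acad. Sci. USA} 48 (1962).
\bibitem{DSS} L.~Diening, T.~Scharle and E.~S\"uli, Uniform H\"older-norm bounds for finite element approximations of second-order elliptic equations, \emph{IMA J. Numer. Anal.} 41 (2021).
\bibitem{DO} M.~Duerinckx and F.~Otto, Higher-order pathwise theory of fluctuations in stochastic homogenization, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
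\bibitem{GNO15} A.~Gloria, S.~Neukamm and F.~Otto, Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics, \emph{Invent. Math.} 199 (2015).
\bibitem{GNO21} A.~Gloria, S.~Neukamm and F.~Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, arXiv:1910.05530.
\bibitem{GO11} A.~Gloria and F.~Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, \emph{Ann. Probab.} 39 (2011).
\bibitem{GO15} A.~Gloria and F.~Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{GQ} A.~Gloria and S.~Qi, Moment bounds on correctors for the degenerate random conductance model, arXiv:2605.20115.
\bibitem{GP} K.~Golden and G.~Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, \emph{Comm. Math. Phys.} 90 (1983).
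\bibitem{GLY} L.~Grafakos, L.~Liu and D.~Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, \emph{Math. Scand.} 104 (2009).
\bibitem{Hit} P.~Hitczenko, Domination inequality for martingale transforms of a Rademacher sequence, \emph{Israel J. Math.} 84 (1993).
\bibitem{Hua} L.~K.~Hua, \emph{Harmonic analysis of functions of several complex variables in the classical domains}, Amer. Math. Soc., 1963.
\bibitem{JO} M.~Josien and F.~Otto, The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization, arXiv:2005.08811.
\bibitem{Led} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.
\bibitem{MO} D.~Marahrens and F.~Otto, Annealed estimates on the Green function, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{Rot} O.~S.~Rothaus, Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 42 (1981).
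\end{thebibliography}

\end{document}
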